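\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{nerves}[theorem]{Nerves}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title[Common subcontinua and Anderson-Choquet continua]{Common
subcontinua and the dimension of metric Anderson-Choquet continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

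\begin{document}

\begin{abstract}
Every metric compactum of finite dimension at least three, and every
hereditarily indecomposable one of dimension two, contains infinitely
many pairwise disjoint copies of some curve. Hence, a
finite-dimensional metric Anderson-Choquet continuum has dimension at
most two, and it is a curve if it is hereditarily indecomposable. More
generally, countably many such compacta have a curve in common whenever
their top cohomology groups are of the same type.
\end{abstract}

\maketitle

General position is the usual means of embedding a space of small
dimension into a Euclidean space. Here we use a cohomological form of
it to embed one curve simultaneously into several compacta of higher
dimension. This sets a limit to the rigidity of metric continua.

Two hereditary forms of rigidity concern us. A non-degenerate continuum
$X$ is said to be
\begin{itemize}
\item[---] {\em an Anderson-Choquet continuum}\/ if inclusions are the
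only embeddings of its non-degenerate subcontinua into $X$;
\item[---] {\em a Cook continuum}\/ if inclusions are the only
non-constant maps from its subcontinua to $X$.
\end{itemize}
The original examples, due to R.D.\ Anderson and G.\ Choquet \cite{ac}
and to H.\ Cook \cite{cook}, are curves.

For metric Cook continua the dimension cannot be large. T.\
Ma\'ckowiak showed that it is at most two, and J.\ Krzempek showed that
it is one in the hereditarily indecomposable case (see the introduction
of \cite{krz} for both results and their sources). These theorems
produce maps between subcontinua, but not homeomorphisms, and they do
not apply to the wider class of Anderson-Choquet continua. In fact,
metric continua of higher dimension may be very rigid with respect to
embeddings, as is shown by examples of M.\ Re\'nska, E.\ Pol, and
others (see \cite{kp}). For every $n>1$, Krzempek found a metric,
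hereditarily indecomposable, $n$-dimensional continuum without a pair
of disjoint homeomorphic $n$-dimensional subcontinua. He left it open
whether such a continuum can be Anderson-Choquet. In \cite{krz} he
dropped metrizability, and obtained separable, first countable,
hereditarily indecomposable Anderson-Choquet continua of every finite
covering dimension (see also \cite{ck}).

We prove that metrizability had to be dropped. Namely, {\em every
metric compactum of finite dimension $\geq 3$, and every hereditarily
indecomposable metric compactum of dimension $2$, contains infinitely
many pairwise disjoint copies of some curve.} Thus, {\em a
finite-dimensional metric Anderson-Choquet continuum has $\dim\leq 2$,
and it has $\dim=1$ if it is hereditarily indecomposable.} The reason
has nothing to do with a single space. We show that {\em any countably
many compacta as above contain copies of one curve, provided that they
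have a common cohomological type.} Every compactum under consideration
has a type, and there are only countably many types. Two cases remain
open: dimension two without hereditary indecomposability, and infinite
dimension, where our results are partial.

The homeomorphisms are constructed through their graphs. We shrink a
subset of the product of the given spaces countably many times, while a
product of top-dimensional cohomology classes guarantees that a
non-degenerate continuum survives. There are two obstacles. First,
curves in a two-dimensional space may cross. We uncross them by the
argument behind the Krasinkiewicz-Minc characterization of hereditary
indecomposability \cite{km}. Secondly, for Boltyanskii compacta the
tensor products of the top cohomology groups vanish. As in Bockstein's
theory (see \cite{dr}), we then use torsion products.

Sections 1--3 contain the tools. In Section 4 we prove the results
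stated above, and show that the assumptions on dimension and
countability in the theorem on common curves are needed. Section 5
deals with common subcontinua of higher dimension and with some
infinite-dimensional compacta.

\section{Preliminaries: cohomology and types of compacta}

From now on all spaces are metrizable, and all maps are continuous. A
{\em compactum} is a compact space, and a {\em curve} is a
one-dimensional continuum. A compactum is
\begin{itemize}
\item[---] {\em hereditarily indecomposable} (abbrev.\ HI) if, of any
two of its subcontinua that meet, one contains the other;
\item[---] {\em ample} if its dimension is finite and $\geq 3$, or if
it is HI and has dimension~$2$.
\end{itemize}
Recall that every compactum of finite positive dimension contains a
curve. Our references for dimension theory are \cite{eng,hw}.

For an open subset $U$ of a compactum $X$, we put $H^k_c(U)=\check
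H^k(X,X\setminus U;\Z)$. This is \v{C}ech cohomology with compact
supports, and it depends only on $U$. An inclusion $U\subset U'$
induces a homomorphism $H^k_c(U)\to H^k_c(U')$. Homomorphisms induced
by inclusions will be omitted from formulae. Instead, we indicate the
group in which an equality holds, and we say that an element {\em comes
from}\/ a group if it lies in the image of that group.

The next proposition consists of Alexandroff's theorem and the end of
the Mayer-Vietoris sequence (see \cite{br,dr}).

\begin{proposition}\label{top}
Suppose that $X$ is a compactum with $\dim X=n<\infty$.
\begin{enumerate}
\item $H^n_c(U)\neq 0$ for some open $U\subset X$, and $H^k_c(U)=0$ for
all $k>n$ and all open $U\subset X$.
\item For any open sets $U,U'\subset X$, the sequence
\[H^n_c(U\cap U')\to H^n_c(U)\oplus H^n_c(U')\to H^n_c(U\cup U')\to 0,\]
with the homomorphisms $z\mapsto(z,-z)$ and $(y,y')\mapsto y+y'$, is
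exact.\qed
\end{enumerate}
\end{proposition}

In the language of \cite[Chapter VI]{br}, $H^n_c$ is a cosheaf on $X$.

\begin{nerves}\label{nerve}
Let $1\leq\dim X=n<\infty$. We call a finite open cover $\alpha$ of $X$
{\em admissible} if its nerve $K_\alpha$ has dimension $\leq n$. Such
covers are cofinal among all open covers. We identify $K_\alpha$ with
its polyhedron, orient its simplices, and fix a barycentric map
$\kappa\colon X\to K_\alpha$. For an open set $U\subset X$, let
$K_\alpha^U$ be the subcomplex formed by those simplices whose
vertices, as members of $\alpha$, have a common point outside $U$. Then
$\kappa(X\setminus U)\subset K^U_\alpha$. Put
$H_\alpha(U)=H^n(K_\alpha,K^U_\alpha;\Z)$. By the definition of
\v{C}ech cohomology,
\[H^n_c(U)=\varinjlim{}_\alpha\, H_\alpha(U)\]
naturally in $U$, and the canonical homomorphisms $H_\alpha(U)\to
H^n_c(U)$ are $\kappa^*$ (see \cite[Chapters IX and X]{es}).

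The letters $\sigma$ and $\tau$ will stand for simplices of dimensions
$n$ and $n-1$, respectively. We write $\sigma^\circ$ for the open
simplex, and $\St\tau$ for the open set
$\tau^\circ\cup\bigcup_{\sigma\supset\tau}\sigma^\circ$. As there are
no $(n+1)$-simplices, the group $H_\alpha(U)$ is presented by the
generators $\sigma\not\subset K^U_\alpha$ and the relations
\begin{equation}\label{rel}
\sum_{\sigma\supset\tau}[\sigma:\tau]\,\sigma=0,\qquad
\tau\not\subset K^U_\alpha.
\end{equation}
For these $\sigma$ and $\tau$ we have $\kappa^{-1}\sigma^\circ\subset
U$ and $\kappa^{-1}\St\tau\subset U$.
\end{nerves}

\begin{definition}\label{type}
A {\em type} is any one of the groups $E=\Q$, $\Z/p$, $\Z(p^\infty)$,
where $p$ is a prime. We associate with it the ring $R=\Q$, $\Z/p$,
$\Z_{(p)}$, respectively. For a compactum $X$ with $1\leq\dim
X=n<\infty$ and an open set $U\subset X$, we put
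\[C(U)=H^n_c(U)\otimes R.\]
We say that $X$ is {\em of type $E$}\/ if every $C(U)$ is a direct sum
of copies of $E$, and some $C(U)$ is non-zero.
\end{definition}

If $E$ is a field, this just means that the cohomological dimension of
$X$ over $E$ equals $\dim X$. For instance, polyhedra are of type $\Q$.
So are finite products of curves, by the K\"unneth formula and because
the groups $H^1_c$ are torsion-free. A compactum may be of several
types.

\begin{proposition}\label{hastype}
Every compactum of finite positive dimension is of some type.
\end{proposition}

\begin{proof}
Suppose that $X$ is of none of the types $\Q$ and $\Z/p$. Then all the
groups $H^n_c(U)$ are divisible torsion groups. By Proposition
\ref{top}(a), one of them has a non-zero $p$-primary part for some $p$.
The $p$-primary part of $H^n_c(U)$ is $H^n_c(U)\otimes\Z_{(p)}$, and a
divisible $p$-group is a direct sum of copies of $\Z(p^\infty)$.
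\end{proof}

Given a type $E$ and $R$-modules $A,A'$, we define
\[A*A'=\begin{cases}A\otimes A'&\text{if $E$ is a field,}\\
\Tor(A,A')&\text{if $E=\Z(p^\infty)$.}\end{cases}\]

\begin{lemma}\label{star}
The product $*$ commutes with direct sums and direct limits, and it is
commutative and associative up to natural isomorphisms. If $A'$ is a
direct sum of copies of $E$ indexed by a set $I$, then
\[A*A'\cong\bigoplus\nolimits_I A\]
naturally in $A$, where $A$ ranges over direct sums of copies of $E$.
\end{lemma}

\begin{proof}
Only the case $E=\Z(p^\infty)$ needs a comment. The first sentence
lists standard properties of $\Tor$. (Both iterated torsion products of
three groups are the second homology group of the tensor product of
their free resolutions.) The exact sequence $0\to\Z\to\Z[1/p]\to E\to0$
identifies $\Tor(A,E)$ with the kernel of $A\to A\otimes\Z[1/p]$. This
kernel is all of $A$ when $A$ is a $p$-group.
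\end{proof}

\section{Duplication of top cohomology classes}

We shall see that, in an ample compactum, finitely many top classes and
the relations between them can be realized twice, on disjoint sets.

Let $K$ be a finite simplicial complex with $\dim K\leq n$, where
$n\geq2$. Choose points $a_\sigma\in\sigma^\circ$ and
$q_\tau\in\tau^\circ$ for all $\sigma$ and $\tau$. The union $\Gamma$
of these points and of the segments $a_\sigma q_\tau$, where
$\tau\subset\sigma$, will be called a {\em dual graph} in $K$.

\begin{lemma}\label{dual}
Suppose that $N$ is an open neighborhood of a dual graph $\Gamma\subset
K$, and $D_\sigma\subset N\cap\sigma^\circ$ are open balls centered at
$a_\sigma$. Let $c_\sigma$ be the generator of $H^n_c(D_\sigma)$ given
by the orientation of $\sigma$. Then, for every $\tau$,
\[\sum_{\sigma\supset\tau}[\sigma:\tau]\,c_\sigma=0\quad\text{in }
H^n_c(N\cap\St\tau).\]
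\end{lemma}

\begin{proof}
A small open neighborhood $G\subset N\cap\St\tau$ of $q_\tau$ consists
of an $(n-1)$-ball $G\cap\tau$ and of open half-balls
$G_\sigma=G\cap\sigma^\circ$, $\sigma\supset\tau$. Let $g_\sigma$ be
the orientation generator of $H^n_c(G_\sigma)$. In the exact sequence
\[H^{n-1}_c(G\cap\tau)\to\bigoplus\nolimits_\sigma H^n_c(G_\sigma)\to
H^n_c(G),\]
a generator of the first group goes to $\sum[\sigma:\tau]g_\sigma$.
Hence, this sum vanishes in $H^n_c(G)$. The segment $a_\sigma q_\tau$
shows that $G_\sigma$ and $D_\sigma$ lie in one component of the
oriented $n$-manifold $N\cap\sigma^\circ$. Therefore,
$g_\sigma=c_\sigma$ in $H^n_c(N\cap\sigma^\circ)$.
\end{proof}

\begin{lemma}\label{dup}
Suppose that $X$ is an ample compactum, $n=\dim X$, and $\alpha$ is an
admissible cover of $X$. Then there are open sets $O,O'\subset X$ with
disjoint closures, and homomorphisms
\[s\colon H_\alpha(U)\to H^n_c(U\cap O),\qquad
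s'\colon H_\alpha(U)\to H^n_c(U\cap O'),\]
defined for all open $U\subset X$ and natural in $U$, such that
$sx=s'x=\kappa^*x$ in $H^n_c(U)$ for every $x\in H_\alpha(U)$.
\end{lemma}

\begin{proof}
(I) Take a dual graph $\Gamma$ in $K_\alpha$, and choose points
$q'_\tau\in\tau^\circ\setminus\{q_\tau\}$. We complete them to a second
dual graph $\Gamma'$. We shall then define open neighborhoods
$N\supset\Gamma$ and $N'\supset\Gamma'$, balls $D_\sigma\subset N$ and
$D'_\sigma\subset N'$ as in Lemma \ref{dual}, and sets $O,O'$ with
disjoint closures so that
\begin{itemize}
\item[($\dag$)] $O$ is a closed-open subset of $\kappa^{-1}N$ that
contains every $\kappa^{-1}D_\sigma$, and $O'$ is a closed-open subset
of $\kappa^{-1}N'$ that contains every $\kappa^{-1}D'_\sigma$.
\end{itemize}

Let $n\geq3$. Choose $a'_\sigma$ outside the finitely many planes or
lines spanned by triples $a_\sigma,q_\tau,q'_{\tilde\tau}$, where
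$\tau,\tilde\tau\subset\sigma$. Then $\Gamma\cap\Gamma'=\emptyset$.
Take $N,N'$ with disjoint closures, any sufficiently small balls, and
put $O=\kappa^{-1}N$, $O'=\kappa^{-1}N'$.

Let $n=2$, so that $X$ is HI. Choose $a'_\sigma$ outside $\Gamma$ and
outside the lines $a_\sigma q'_\tau$. The two graphs may cross, but
$a'_\sigma\notin\Gamma$ and $a_\sigma\notin\Gamma'$ for all $\sigma$.
Hence, we can choose the neighborhoods and the balls so that
\[\cl D_\sigma\subset N\setminus\cl N'\quad\text{and}\quad
\cl D'_\sigma\subset N'\setminus\cl N.\]
Put $M=\kappa^{-1}\cl N$ and $M'=\kappa^{-1}\cl N'$. Let $S$ be the
union of the components of $M$ that meet $\bigcup_\sigma\kappa^{-1}\cl
D_\sigma$. Define $S'\subset M'$ in the same way, using the balls
$D'_\sigma$. No component of $M$ that lies in $S$ is contained in $M'$,
and no component of $M'$ that lies in $S'$ is contained in $M$. As $X$
is HI, it follows that $S\cap S'=\emptyset$.

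The space of components of $M$ is a zero-dimensional compactum, and $S$
is the pre-image of a closed subset of it. Thus, $S$ is compact and has
arbitrarily small closed-open neighborhoods in $M$. The same holds for
$S'$ in $M'$. Take disjoint sets $L\supset S$ and $L'\supset S'$ that
are closed-open in $M$ and $M'$, respectively. The sets
$O=L\cap\kappa^{-1}N$ and $O'=L'\cap\kappa^{-1}N'$ have disjoint
closures and satisfy ($\dag$).

(II) For a generator $\sigma$ of $H_\alpha(U)$, we have
$\kappa^{-1}D_\sigma\subset U\cap O$. Let $s\sigma$ be the image of
$\kappa^*c_\sigma\in H^n_c(\kappa^{-1}D_\sigma)$ in $H^n_c(U\cap O)$.
We check the relations \eqref{rel}. By Lemma \ref{dual},
\[\sum_{\sigma\supset\tau}[\sigma:\tau]\,\kappa^*c_\sigma=0\quad
\text{in }H^n_c\bigl(\kappa^{-1}(N\cap\St\tau)\bigr).\]
By ($\dag$), the group $H^n_c(O\cap\kappa^{-1}\St\tau)$ is a direct
summand of this group, and all terms of the sum come from it. Hence,
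the equality already holds in that summand. If $\tau\not\subset
K_\alpha^U$, then $\kappa^{-1}\St\tau\subset U$, and so the equality
holds in $H^n_c(U\cap O)$.

Thus, $s$ is well defined, and it is clearly natural in $U$. Under the
identification $H_\alpha(U)=H^n_c(K_\alpha\setminus K_\alpha^U)$, the
generator $\sigma$ is the image of $c_\sigma$. Therefore,
$s\sigma=\kappa^*\sigma$ in $H^n_c(U)$. The homomorphism $s'$ is
defined in the same way.
\end{proof}

\begin{corollary}\label{many}
Suppose that $X$ is an ample compactum of type $E$, and $\Omega\subset
X$ is an open set with $C(\Omega)\neq0$. Then
\begin{enumerate}
\item there are open sets $U_0,U_1\subset\Omega$ with disjoint closures
such that some non-zero element of $C(\Omega)$ comes from both $C(U_0)$
and $C(U_1)$;
\item there are open sets $\Omega_1,\Omega_2,\ldots\subset\Omega$ with
pairwise disjoint closures such that $C(\Omega_i)\neq0$ for all $i$.
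\end{enumerate}
\end{corollary}

\begin{proof}
A non-zero element of $C(\Omega)$ comes from $H_\alpha(\Omega)\otimes
R$ for some $\alpha$. Lemma \ref{dup} yields (a) with $U_0=\Omega\cap
O$ and $U_1=\Omega\cap O'$. To obtain (b), put $\Omega_1=U_0$, repeat
the argument inside $U_1$, and continue.
\end{proof}

\section{Main tool: linked families of boxes}\label{boxes}

Throughout this section $X_1,X_2,\ldots$ are ample compacta of one type
$E$. Their dimensions may differ. We write $C_i$ for the groups $C$ of
the space $X_i$, and fix open sets $\Omega_i\subset X_i$ with
$C_i(\Omega_i)\neq0$. We also fix sets $U_0,U_1\subset\Omega_1$ as in
Corollary \ref{many}(a).

A {\em $k$-box} is a sequence $B=(B_1,\ldots,B_k)$ of open sets
$B_i\subset\Omega_i$, called its {\em sides}. Boxes are ordered by
inclusion of sides. A box is {\em non-empty} if all its sides are
non-empty, and we then identify it with the product of its sides. Put
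\[T(B)=C_1(B_1)*\dots*C_k(B_k).\]
An inequality $B\leq B'$ induces a homomorphism $T(B)\to T(B')$. By
Lemma \ref{star}, for each $i\leq k$ there is an isomorphism, natural
in $B$,
\begin{equation}\label{split}
T(B)\cong C_i(B_i)*T^i(B).
\end{equation}
Here $T^i(B)$ is the product of the remaining factors (it is $E$ if
$k=1$). Both $T(B)$ and $T^i(B)$ are direct sums of copies of $E$.

\begin{definition}
A {\em sieve} is a family $\cB$ of $k$-boxes, for some fixed $k$, that
contains all boxes smaller than any of its members. Let $T(\cB)$ be the
colimit of the groups $T(B)$, $B\in\cB$. In other words, $T(\cB)$ is
the quotient of $\bigoplus_{B\in\cB}T(B)$ obtained by identifying each
element of $T(B)$ with its image in $T(B')$, whenever $B\leq B'\in\cB$.
An inclusion of sieves induces a homomorphism of these groups.

For $i\leq k$ and an open set $G\subset X_i$, we write
\[\cB[i,G]=\{B\in\cB\colon B_i\subset G\},\qquad
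\cB_0=\cB[1,U_0],\qquad\cB_1=\cB[1,U_1].\]
The sieve $\cB$ is {\em linked}\/ if some non-zero element of $T(\cB)$
comes from both $T(\cB_0)$ and $T(\cB_1)$.
\end{definition}

The sieve of all $1$-boxes is linked. Indeed, its group is
$C_1(\Omega_1)$, and the groups of its subsieves $\cB_0$ and $\cB_1$
are $C_1(U_0)$ and $C_1(U_1)$.

\begin{lemma}\label{chain}
A linked sieve $\cB$ contains a finite sequence of non-empty boxes that
begins in $\cB_0$, ends in $\cB_1$, and in which any two consecutive
boxes meet.
\end{lemma}

\begin{proof}
Call two non-empty boxes of $\cB$ equivalent if they can be joined by a
finite sequence of boxes of $\cB$ in which consecutive boxes meet. An
empty box has $T(B)=0$, and all other identifications in $T(\cB)$ are
made within one equivalence class. Hence, $T(\cB)$ is a direct sum with
one summand for each class. Take an element $x\neq0$ that comes from
both $T(\cB_0)$ and $T(\cB_1)$. Any class at which $x$ has a non-zero
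coordinate contains a box from $\cB_0$ and a box from $\cB_1$.
\end{proof}

\begin{lemma}\label{add}
If $\cB$ is a linked sieve of $k$-boxes, then the sieve
\[\cB^+=\{(B,U)\colon B\in\cB,\ U\subset\Omega_{k+1}\text{ is open}\}\]
of $(k+1)$-boxes is linked.
\end{lemma}

\begin{proof}
Since $\Omega_{k+1}$ is the largest possible last side, $T(\cB^+)$ is
the colimit of the groups $T(B)*C_{k+1}(\Omega_{k+1})$, $B\in\cB$. We
have $C_{k+1}(\Omega_{k+1})\cong\bigoplus_I E$ with $I\neq\emptyset$.
By Lemma \ref{star}, $T(\cB^+)\cong\bigoplus_I T(\cB)$. This holds for
every sieve $\cB$, and is natural with respect to inclusions of sieves.
It remains to note that $(\cB^+)_\varepsilon=(\cB_\varepsilon)^+$ for
$\varepsilon=0,1$.
\end{proof}

\begin{lemma}\label{mv}
Suppose that $\cB$ is a sieve of $k$-boxes, $j\leq k$, and $X_j$ is the
union of open sets $G$ and $G'$. Then the sequence
\[T(\cB[j,G\cap G'])\to T(\cB[j,G])\oplus T(\cB[j,G'])\to T(\cB)\to0,\]
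with the homomorphisms $z\mapsto(z,-z)$ and $(y,y')\mapsto y+y'$, is
exact.
\end{lemma}

\begin{proof}
Let $B|G$ be the box $B$ with the side $B_j$ replaced by $B_j\cap G$.
For every $B\in\cB$, the sequence
\[T(B|(G\cap G'))\to T(B|G)\oplus T(B|G')\to T(B)\to0\]
is exact. Indeed, by \eqref{split} and Lemma \ref{star}, it is a direct
sum of copies of the sequence from Proposition \ref{top}(b), tensored
with $R$. These sequences are natural in $B$, and colimits preserve
right exactness. Finally, the colimit of the groups $T(B|G)$, where
$B\in\cB$, is $T(\cB[j,G])$. This is because $B|G\in\cB[j,G]$, and the
inequality $B|G\leq B$ induces the identity between $T((B|G)|G)$ and
$T(B|G)$. The same applies to $G'$ and $G\cap G'$.
\end{proof}

The following proposition is the main step. It makes the $i$-th
coordinate distinguish two given pieces of the $j$-th space.

\begin{proposition}\label{sep}
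Suppose that $\cB$ is a linked sieve of $k$-boxes, $i,j\leq k$ are
distinct, and $V,V'\subset X_j$ are open sets with disjoint closures.
Then there are a linked sieve $\cB'\subset\cB$ and open sets
$O,O'\subset X_i$ with disjoint closures such that, for every
$B\in\cB'$,
\begin{enumerate}
\item $B_j$ does not meet both $V$ and $V'$;
\item if $B_j$ meets $V$, then $B_i\subset O$, and if $B_j$ meets $V'$,
then $B_i\subset O'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(I) Put $\cA=\cB[j,X_j\setminus\cl V']$ and
$\cA'=\cB[j,X_j\setminus\cl V]$. Choose $x_\varepsilon\in
T(\cB_\varepsilon)$, $\varepsilon=0,1$, that have the same image
$x\neq0$ in $T(\cB)$. By Lemma \ref{mv} applied to $\cB_\varepsilon$,
we can write $x_\varepsilon=y_\varepsilon+y'_\varepsilon$ with
$y_\varepsilon\in T(\cA_\varepsilon)$ and $y'_\varepsilon\in
T(\cA'_\varepsilon)$. Then $(y_0-y_1)+(y'_0-y'_1)=0$ in $T(\cB)$. By
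Lemma \ref{mv} applied to $\cB$, there is $z\in T(\cA\cap\cA')$ such
that
\begin{equation}\label{two}
y_0-y_1=z\ \text{ in }T(\cA),\qquad y'_0-y'_1=-z\ \text{ in }T(\cA').
\end{equation}

(II) For an admissible cover $\alpha$ of $X_i$ and a $k$-box $B$, put
\[T_\alpha(B)=(H_\alpha(B_i)\otimes R)*T^i(B).\]
For a sieve $\mathcal S$, let $T_\alpha(\mathcal S)$ be the colimit of
the groups $T_\alpha(B)$, $B\in\mathcal S$. By \ref{nerve}, Lemma
\ref{star}, and \eqref{split}, we have
$T(B)=\varinjlim_\alpha T_\alpha(B)$. Since colimits commute with each
other, $T(\mathcal S)=\varinjlim_\alpha T_\alpha(\mathcal S)$,
naturally in $\mathcal S$.

This last limit is taken over a directed set. Hence, for one
sufficiently fine $\alpha$, the five elements
$y_\varepsilon,y'_\varepsilon,z$ have pre-images
\[\tilde y_\varepsilon\in T_\alpha(\cA_\varepsilon),\qquad
\tilde y'_\varepsilon\in T_\alpha(\cA'_\varepsilon),\qquad
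\tilde z\in T_\alpha(\cA\cap\cA')\]
that satisfy the equalities \eqref{two} in $T_\alpha(\cA)$ and
$T_\alpha(\cA')$.

Apply Lemma \ref{dup} to $X_i$ and $\alpha$. The homomorphisms $s,s'$
of that lemma act on the first factor of $T_\alpha(B)$, naturally in
$B$. For every sieve $\mathcal S$, they therefore induce homomorphisms
\[s\colon T_\alpha(\mathcal S)\to T(\mathcal S[i,O]),\qquad
s'\colon T_\alpha(\mathcal S)\to T(\mathcal S[i,O']).\]
These are natural in $\mathcal S$, and each of them, followed by the
homomorphism to $T(\mathcal S)$, gives the canonical homomorphism
$T_\alpha(\mathcal S)\to T(\mathcal S)$.

(III) Define
\[\cB'=\cA[i,O]\,\cup\,\cA'[i,O']\,\cup\,(\cA\cap\cA').\]
Every box of $\cB'$ belongs to $\cA$ or to $\cA'$, which gives (a). If
$B\in\cB'$ and $B_j$ meets $V$, then $B\notin\cA'$, and so
$B\in\cA[i,O]$. The case of $V'$ is symmetric, and (b) follows.

The sieves $\cA_\varepsilon[i,O]$ and $\cA'_\varepsilon[i,O']$ are
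contained in $\cB'_\varepsilon$. Thus, we can put
\[x'_\varepsilon=s\tilde y_\varepsilon+s'\tilde y'_\varepsilon\in
T(\cB'_\varepsilon).\]
By naturality, $s\tilde y_0-s\tilde y_1=s\tilde z$ in $T(\cA[i,O])$,
and $s'\tilde y'_0-s'\tilde y'_1=-s'\tilde z$ in $T(\cA'[i,O'])$.
Moreover, $s\tilde z=z=s'\tilde z$ in $T(\cA\cap\cA')$. All three
sieves are contained in $\cB'$, and therefore
\[x'_0-x'_1=s\tilde z-s'\tilde z=0\quad\text{in }T(\cB').\]
The common image of $x'_0$ and $x'_1$ in $T(\cB')$ is non-zero, since
its image in $T(\cB)$ is $y_0+y'_0=x$. Hence, $\cB'$ is linked.
\end{proof}

\section{Common curves, and Anderson-Choquet continua}

\begin{theorem}\label{main}
Suppose that $X_1,X_2,\ldots$ are ample compacta of one type. Then
there is a curve that embeds into every $X_i$. More precisely, if
$\Omega_i\subset X_i$ are open sets with $C_i(\Omega_i)\neq0$, then
there is a curve that embeds into every $\cl\Omega_i$.
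\end{theorem}

\begin{proof}
We use the notation of Section \ref{boxes}. Fix a countable base in
each $X_j$. Enumerate all quadruples $(i,j,V,V')$ in which $i\neq j$,
and $V,V'$ are basic open subsets of $X_j$ with disjoint closures. Let
$\cB^0$ be the sieve of all $1$-boxes. Given a linked sieve
$\cB^{m-1}$, use Lemma \ref{add} to add coordinates until the indices
$i,j$ of the $m$-th quadruple are present. Then apply Proposition
\ref{sep} to this quadruple. We obtain a linked sieve $\cB^m$ and sets
$O_m,O'_m\subset X_i$.

Regard a non-empty $k$-box $B$ as the subset $B_1\times\dots\times
B_k\times\prod_{l>k}\Omega_l$ of the compactum $P=\prod_l X_l$. Every
non-empty box of $\cB^m$ is then contained in a box of $\cB^{m-1}$.

We claim that {\em the mesh of $\cB^m$ tends to zero.} Fix $j$ and
$\delta>0$. The pairs of points of $X_j$ at distance $\geq\delta$ form
a compact set, which is covered by finitely many products $V\times V'$
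of basic sets with disjoint closures. Once each of these pairs $V,V'$
has been treated, with some $i\neq j$, Proposition \ref{sep}(a) shows
that the $j$-th sides of all later non-empty boxes have diameter
$\leq\delta$. The claim follows.

Let $Z_m\subset P$ be the closure of the union of a sequence of boxes
of $\cB^m$ given by Lemma \ref{chain}. A subsequence of $(Z_m)$
converges, in the Hausdorff metric, to a compactum
$Z\subset\prod_l\cl\Omega_l$. By the claim, $Z$ is connected. Its
projection to $X_1$ meets both of the disjoint sets $\cl U_0$ and $\cl
U_1$. Hence, $Z$ is a non-degenerate continuum.

We show that {\em every projection $Z\to X_i$ is one-to-one.} Suppose
that $z,z'\in Z$ are distinct and $z_i=z'_i$. Then $z_j\neq z'_j$ for
some $j\neq i$. For some $m$, the $m$-th quadruple is $(i,j,V,V')$ with
$z_j\in V$ and $z'_j\in V'$. The point $z$ is a limit of points that
lie in boxes of $\cB^m$ and have their $j$-th coordinates in $V$. By
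Proposition \ref{sep}(b), these points have their $i$-th coordinates in
$O_m$. Thus, $z_i\in\cl O_m$, and similarly $z'_i\in\cl O'_m$. This is
impossible, as the two closures are disjoint.

Therefore, $Z$ embeds into every $\cl\Omega_i$. In particular, $Z$ is
finite-dimensional, and so it contains a curve.
\end{proof}

\begin{theorem}\label{copies}
Every compactum of finite dimension $\geq3$, and every hereditarily
indecomposable compactum of dimension $2$, contains infinitely many
pairwise disjoint copies of some curve.
\end{theorem}

\begin{proof}
The compactum $X$ is ample, and it is of some type by Proposition
\ref{hastype}. Apply Theorem \ref{main} to $X_i=X$ and to the sets
$\Omega_i$ of Corollary \ref{many}(b).
\end{proof}

A space is {\em countable-dimensional}\/ if it is a countable union of
finite-dimensional subspaces.

\begin{theorem}\label{ach}
Suppose that $X$ is a metric Anderson-Choquet continuum that is
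finite-dimensional or, more generally, countable-dimensional. Then
$\dim X\leq2$. If $X$ is hereditarily indecomposable, then $\dim X=1$.
\end{theorem}

\begin{proof}
A homeomorphism between two disjoint curves in $X$ would be an
embedding other than the inclusion. By Theorem \ref{copies}, $X$ has no
ample closed subspace. This settles the finite-dimensional case. A
countable-dimensional compactum has small transfinite inductive
dimension. If this dimension is infinite, the compactum has closed
subspaces of every finite dimension (see \cite[Section 7.1]{eng}), and
hence it has an ample one.
\end{proof}

Thus, for no $n\geq2$ can the hereditarily indecomposable
$n$-dimensional Anderson-Choquet continuum of \cite[Theorem 4.2]{krz}
be replaced by a metric one.

Cook's continuum contains $2^{\aleph_0}$ curves no two of which have
homeomorphic non-degenerate subcontinua. There is no such family of
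ample compacta: since there are only countably many types, Theorem
\ref{main} yields

\begin{corollary}
Every uncountable family of ample compacta has infinitely many members
that contain copies of one curve.\qed
\end{corollary}

\begin{examples}
(1) {\em In Theorem \ref{main} dimension three cannot be lowered to
two without a further assumption.} Cook's curve $M_1$ contains no
non-degenerate continuous image of a plane continuum (J.W.\ Rogers,
Jr.; see \cite[Example 3.3]{krz}). Considering the two projections, we
see that $M_1\times M_1$ contains no copy of a non-degenerate
subcontinuum of $[0,1]^2$. Both $M_1\times M_1$ and $[0,1]^2$ are
two-dimensional and of type $\Q$.

(2) {\em In the hereditarily indecomposable case dimension two cannot
be lowered to one,} as two disjoint subcurves of $M_1$ show.

(3) {\em The family in Theorem \ref{main} must be countable.} We use
two known facts and a device from \cite[Section 2]{kp}. There is an
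uncountable family of Waraszkiewicz spirals $W$ such that no continuum
maps onto uncountably many of them. For each $W$ there is a curve $\hat
W$ whose every non-degenerate subcontinuum maps onto $W$ (J.T.\ Rogers,
Jr.). The products $\hat W^3$ are three-dimensional and of type $\Q$,
and every non-degenerate subcontinuum of $\hat W^3$ maps onto $W$.
Hence, no curve embeds into uncountably many of them.
\end{examples}

\section{Common subcontinua with $\dim>1$}

When there is more room, the general position argument of the
Menger-N\"obeling embedding theorem can be applied directly to the
equations of a graph. It gives common subcontinua of about half the
dimension.

\begin{theorem}\label{half}
Suppose that $X$ and $Y$ are compacta of finite dimensions $m$ and $n$,
and $d\geq1$. Put $r=d+m+n-\dim(X\times Y)$. If $2r<\min\{m,n\}$, then
$X$ and $Y$ contain homeomorphic continua of dimension $\geq d$.
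\end{theorem}

\begin{proof}
Let $k=m+n-r$, so that $\dim(X\times Y)=k+d$. There is a map
$(\Phi_0,\Psi)\colon X\times Y\to\R^k\times\R^d$ for which $0$ is a
stable value \cite[Chapter VI]{hw}. This means that, for some
$\varepsilon>0$, all maps $\varepsilon$-close to it in the maximum norm
take the value $0$. If $\Phi$ is $\varepsilon$-close to $\Phi_0$, then
$\dim\Phi^{-1}0\geq d$. Otherwise $\Psi|\Phi^{-1}0$ could be
approximated by a map omitting $0$. This map would extend to a map
$\Psi'$ that is $\varepsilon$-close to $\Psi$, and $(\Phi,\Psi')$ would
omit $0$.

For disjoint closed sets $V,V'\subset Y$, consider the maps $\Phi\colon
X\times Y\to\R^k$ such that no triple $(x,y,y')\in X\times V\times V'$
satisfies $\Phi(x,y)=\Phi(x,y')=0$. By compactness they form an open
set in the function space. We claim that {\em this set is dense.}

Passing to nerves of fine covers, we can approximate any $\Phi$ by
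$\varphi\circ(\kappa\times\lambda)$. Here $\kappa\colon X\to K$ and
$\lambda\colon Y\to L$ are maps to polyhedra with $\dim K\leq m$ and
$\dim L\leq n$, the sets $\lambda V$ and $\lambda V'$ lie in disjoint
subpolyhedra $L_0$ and $L_1$, and $\varphi\colon K\times L\to\R^k$ is
piecewise linear. After subtracting a small generic vector from
$\varphi$, we have $\dim\varphi^{-1}0\leq m+n-k=r$. Let $S\subset K$ be
the projection of $\varphi^{-1}0\cap(K\times L_0)$. It is a polyhedron
of dimension $\leq r$. Since $2r<m$, we obtain $\dim(S\times L_1)\leq
r+n<k$. Thus, there are arbitrarily small vectors
$v\notin\varphi(S\times L_1)$. Take $h\colon L\to[0,1]$ equal to $0$ on
$L_0$ and to $1$ on $L_1$, and replace $\varphi(a,b)$ by
$\varphi(a,b)-h(b)v$. The zeros in $K\times L_0$ do not change, and
there are no zeros in $S\times L_1$. This proves the claim.

The same holds with $X$ and $Y$ interchanged. Let $V,V'$ run over
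disjoint closures of members of countable bases. By Baire's theorem,
there is a map $\Phi$, $\varepsilon$-close to $\Phi_0$, such that both
projections are one-to-one on $\Phi^{-1}0$. Some component of
$\Phi^{-1}0$ has dimension $\geq d$, and it embeds into $X$ and into
$Y$.
\end{proof}

\begin{corollary}
Let $d\geq1$.
\begin{enumerate}
\item Two compacta of finite dimensions $\geq2d+1$ that have a common
type $\Q$ or $\Z/p$ contain homeomorphic continua of dimension $\geq
d$.
\item Every compactum of finite dimension $\geq2d+3$ contains two
disjoint homeomorphic continua of dimension $\geq d$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use the K\"unneth sequence for $H^*_c$ (see \cite{br,dr}). In (a)
there are open sets $\Omega\subset X$ and $\Omega'\subset Y$ with
$H^m_c(\Omega)\otimes H^n_c(\Omega')\neq0$. Hence, $\dim(X\times
Y)=m+n$, and $r=d$.

In (b) let $n$ be the dimension, choose a type, and take
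$\Omega_1,\Omega_2$ from Corollary \ref{many}(b). Since
$C(\Omega_1)*C(\Omega_2)\neq0$, the tensor product or the torsion
product of $H^n_c(\Omega_1)$ and $H^n_c(\Omega_2)$ is non-zero. Thus,
the $n$-dimensional compacta $\cl\Omega_1$ and $\cl\Omega_2$ have a
product of dimension $\geq2n-1$, and $r\leq d+1$ for them.
\end{proof}

An infinite-dimensional compactum need not contain curves, and Theorem
\ref{copies} cannot hold for it literally. We prove a substitute under
a cohomological assumption. Let $F$ be a field. For disjoint closed
sets $A,B\subset X$, let $e(A,B)\in\check H^1(X,A\cup B;F)$ be the
coboundary of the function equal to $0$ on $A$ and to $1$ on $B$. A
family of such pairs is {\em $F$-essential}\/ if the relative cup
product of the classes $e(A,B)$ is non-zero for every finite subfamily.
The pairs of opposite faces of the Hilbert cube form an example. The
next lemma is a cohomological form of a familiar property of essential
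families (cf.\ \cite{rsw}).

\begin{lemma}\label{ess}
Suppose that $(A_i,B_i)$, $i\in I$, is a countable $F$-essential family
in a compactum $X$, and $L_i$ is a partition between $A_i$ and $B_i$
for each $i\in I_0\subset I$. Then the traces of the remaining pairs on
$\bigcap_{i\in I_0}L_i$ form an $F$-essential family.
\end{lemma}

\begin{proof}
By induction and the continuity of \v{C}ech cohomology, it is enough to
consider one partition $L$, between $A_1$ and $B_1$ say. Let
$x\in\check H^*(X,D;F)$ be a finite product of the other classes, where
$D$ is the union of the sets involved. Suppose that $x$ vanishes on
$(L,L\cap D)$. Then it vanishes on $(M,M\cap D)$ for some closed
neighborhood $M$ of $L$ that misses $A_1\cup B_1$. Hence, $x$ comes
from $\check H^*(X,M\cup D;F)$. The set $M'=X\setminus
\operatorname{int}M$ splits into two disjoint closed sets, one
containing $A_1$ and the other $B_1$. Thus, $e(A_1,B_1)$ comes from
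$\check H^1(X,M';F)$. As $M\cup M'=X$, the product of $e(A_1,B_1)$ and
$x$ is zero, a contradiction.
\end{proof}

\begin{theorem}\label{inf}
Suppose that compacta $X$ and $Y$ have infinite $F$-essential families
over one field $F$. Then they contain homeomorphic infinite-dimensional
compacta. Moreover, $X$ contains two disjoint homeomorphic
infinite-dimensional compacta, and so it is not an Anderson-Choquet
continuum.
\end{theorem}

\begin{proof}
Let the families be $(A_i,B_i)$ and $(A'_i,B'_i)$, $i\geq1$. By the
K\"unneth formula over $F$, the pairs $(A_i\times Y,B_i\times Y)$ and
$(X\times A'_i,X\times B'_i)$ together form an $F$-essential family in
$X\times Y$. Take maps $t_i\colon X\to[-1,1]$ equal to $-1$ on $A_i$
and to $1$ on $B_i$, and similar maps $u_i\colon Y\to[-1,1]$. Take also
embeddings $(f_i)\colon X\to(-1,1)^\infty$ and $(g_i)\colon
Y\to(-1,1)^\infty$. Put
\[Z=\{(x,y)\colon t_{2i}(x)=g_i(y)\text{ and }u_{2i}(y)=f_i(x)
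\text{ for all }i\}.\]
Each equation defines a partition between the members of one pair with
an even index. By Lemma \ref{ess}, $Z$ has an infinite $F$-essential
family, and hence $\dim Z=\infty$. On $Z$ each of the coordinates $x,y$
determines the other, and so $Z$ embeds into $X$ and into $Y$.

For the last assertion, apply this to two disjoint partitions in $X$
between $A_1$ and $B_1$, which is possible by Lemma \ref{ess}. A
compactum of positive dimension contains a non-degenerate continuum.
\end{proof}

By Lemma \ref{ess}, the theorem applies to every intersection of
partitions between opposite faces of the Hilbert cube that leaves
infinitely many pairs of faces unused. The method of \cite{rsw} gives
hereditarily infinite-dimensional compacta of this form.

\section{Remarks and open problems}

Every Cook continuum is Anderson-Choquet. Thus, Theorem \ref{ach}
contains the finite-dimensional cases of the theorems of Ma\'ckowiak
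and Krzempek quoted in the introduction. Their theorems, however, need
no assumption of finite dimension.

The proof of Theorem \ref{main} shows why the examples of \cite{krz}
can exist. It makes one step for each pair of basic open sets, and in
the limit it retains connectedness but not the cohomology classes. For
a space of uncountable weight the construction would have to go on past
that limit.

Two questions about metric Anderson-Choquet continua are left by our
results.

\begin{question}
Is there a two-dimensional metric Anderson-Choquet continuum?
\end{question}

By Theorem \ref{copies}, it could not contain a two-dimensional
hereditarily indecomposable continuum. Our method stops here because
Lemma \ref{dup} is false for the square.

\begin{question}
Is there an infinite-dimensional metric Anderson-Choquet continuum?
\end{question}

By Theorems \ref{copies} and \ref{inf}, it would have no closed
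subspace of finite dimension $\geq3$, and no infinite $F$-essential
family for any field $F$.

Finally, we do not know whether Theorems \ref{main} and \ref{copies}
can be improved in the following ways.

\begin{question}
Do any two ample compacta have a curve in common, regardless of their
types? Does every ample compactum contain uncountably many pairwise
disjoint copies of some curve?
\end{question}

\end{document}
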